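\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\tN}{\widetilde{N}^{\e}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\title[A short proof of the LDP for stochastic NLS with L\'evy noise]
{A short proof of the large deviation principle for stochastic nonlinear
Schr\"odinger equations driven by L\'evy noise}
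\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu, Liu and Zhai proved a large deviation principle for the mass-subcritical
nonlinear Schr\"odinger equation with small nonlinear L\'evy noise of Marcus
type. We give a short proof of their theorem in its full generality, by
transferring the classical large deviation principle of the finite dimensional
driving process to the solution. The transfer rests on one inequality, which
follows from the deterministic Strichartz estimates and a single application of
It\^o's formula. No controlled stochastic equation is introduced, and no
estimate has to be uniform in the control.

\medskip
\noindent\textit{Keywords}: Nonlinear Schr\"odinger equation, L\'evy noise,
Marcus canonical form, Freidlin--Wentzell inequality, large deviation principle

\noindent\textit{Mathematics Subject Classification}: 60F10, 60H15, 35Q55, 60G51
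\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger equation (NLS) governs the envelope of a wave packet
in an optical fibre or on deep water, and a random potential accounts for
fluctuations of the medium. For Gaussian potentials, the $L^2$ theory goes back
to de Bouard and Debussche \cite{dBD}. Abrupt fluctuations are modelled by jump
noise. When the jumps act in the sense of Marcus the mass is still conserved, and
Brze\'zniak, Liu and Zhu \cite{BLZ} proved global well-posedness in $L^2(\R^d)$
for all subcritical powers.

A large deviation principle (LDP) gives the exponential cost for a weak noise to
steer the solution along a prescribed path. For NLS with additive or linear
multiplicative Gaussian noise, such results are due to Gautier \cite{G1,G2}; see
also \cite{Zh}. This paper concerns the equation
\begin{equation}\label{eq:snls}
\dif u^\e=\ii\big[\Delta u^\e-\lambda|u^\e|^{2\sigma}u^\e\big]\dif t
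-\ii\sum_{j=1}^m g_j(u^\e(t-))\diamond\dif Z_j^\e(t),\qquad u^\e(0)=u_0,
\end{equation}
where $Z^\e$ is a centred L\'evy process in $\R^m$ whose jumps have size of order
$\e$ and intensity of order $\e^{-1}$, and $\diamond$ is the Marcus product. Its
LDP was established by Zhu, Liu and Zhai \cite{ZLZ}. Our purpose is to give a
simpler proof of their theorem.

The proof in \cite{ZLZ} uses the weak convergence method of \cite{BDM}, and has
three parts. The skeleton equation is solved with the help of a second,
Yosida-regularized equation. Its solution is shown to depend continuously on the
control; as no compact embedding is available, this takes a further
regularization, a time discretization and relative entropy estimates. Finally, a
controlled stochastic NLS is constructed through the Yamada--Watanabe and Girsanov
theorems, bounded uniformly, and compared with the skeleton. Roy, Mukherjee and
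Mohan \cite{RMM} later followed the same plan for a damped equation with Gaussian
noise.

We use instead the method of Azencott \cite{Az} and Priouret \cite{Pr}. Fix one
absolutely continuous path $h$, and let $Y_h$ solve \eqref{eq:snls} with $h$ in
place of $Z^\e$. We prove the Freidlin--Wentzell inequality: the probability that
$Z^\e$ is close to $h$ while $u^\e$ is far from $Y_h$ decays at an arbitrarily
high exponential rate. Up to a stopping time, deterministic stability of NLS bounds
$u^\e-Y_h$ by a stochastic convolution $M$ plus a small error $\eta$. The
integrand of $M$ is in turn bounded by $u^\e-Y_h$ and $\eta$. Hence a jump changes
$\eta+\|M\|$ by a factor $1+O(\e)$ only, and growth from $\eta$ to $\delta$ has
probability at most $(C\eta/\delta)^{1/\e}$. Together with the LDP for $Z^\e$, this
inequality gives both large deviation bounds. It also gives, in a few lines, the
continuity of the skeleton in the control. The second and third parts of the proof
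in \cite{ZLZ} are thus replaced by one estimate and a finite dimensional duality
formula. For the first part, it is enough to mollify the solution.

The closest earlier argument is that of Gautier \cite{G2}, who applied Azencott's
method to NLS in $H^1$ with linear Gaussian noise. He proves continuity of the
skeleton separately, and the device of freezing the skeleton on a time grid appears
in his paper. Our test function adapts the function $(\eta^2+|x|^2)^{1/\e}$ used for
diffusions in \cite[Lemma 5.6.18]{DZ}. Regarding a stochastic convolution as a
stochastic integral with values in a Strichartz space is an idea from
\cite{BM,BLZ}. Related exponential estimates for jump noise can be found in
\cite{SZ,ZBL}.

We quote four results, each stated where it is needed: the well-posedness of
\eqref{eq:snls}, the deterministic Strichartz estimates, the LDP for a L\'evy
process in $\R^m$, and It\^o's formula for Poisson integrals in Banach spaces.
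No result of \cite{ZLZ} is used.

Section \ref{sec:main} contains the setting and the theorem, and Section
\ref{sec:skeleton} the deterministic analysis. In Section \ref{sec:proof} we deduce
the theorem from two propositions, which are proved in Sections \ref{sec:rate} and
\ref{sec:FW}.

\section{Assumptions and statement of the main result}\label{sec:main}

Fix $d,m\geq1$, $T>0$, $\lambda\in\R$, $\sigma\in(0,2/d)$ and
$u_0\in L^2=L^2(\R^d;\mathbb C)$. Put
\[
r=2\sigma+2,\qquad p=\frac{2r}{d\sigma}.
\]
Then $2/p=d/2-d/r$ and $2<r<p<\infty$, so $(p,r)$ is an admissible pair. Write
$S_t=e^{\ii t\Delta}$, and $\|\cdot\|_q$ for the norm of $L^q=L^q(\R^d)$. For an
interval $A\subset[0,T]$ and $t\leq T$, let
\[
\|u\|_A=\|u\|_{L^p(A;L^r)},\qquad
\|u\|_{E_t}=\sup_{0\leq s\leq t}\|u(s)\|_2+\|u\|_{(0,t)},\qquad
\|u\|_E=\|u\|_{E_T}.
\]
The path space is $\cE=D([0,T];L^2)\cap L^p(0,T;L^r)$, where $D([0,T];L^2)$ carries
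the Skorokhod topology. The norm $\|\cdot\|_E$ defines a finer topology on $\cE$.
Constants $C$ may change from line to line and may depend on the fixed data of
this section.

Let $B=\{z\in\R^m:0<|z|\leq1\}$, and let $\nu$ be a Borel measure on $B$ with
$\int_B|z|^2\nu(\dif z)<\infty$. On a filtered probability space satisfying the
usual conditions, let $N^\e$ be a Poisson random measure on $[0,T]\times B$ with
intensity $\e^{-1}\dif t\,\nu(\dif z)$, and let $\tN$ be the compensated measure.
The driving process is
\[
Z^\e(t)=\e\int_0^t\!\!\int_B z\,\tN(\dif s,\dif z).
\]

\begin{assumption}\label{ass}
We have $g_j(x)=\tilde g_j(|x|^2)x$ with $\tilde g_j\in C^1([0,\infty);\R)$, and
there are constants $L_1,L_2$ such that, for $1\leq j,k\leq m$ and
$x,y\in\mathbb C$,
\[
|g_j(x)-g_j(y)|\leq L_1|x-y|,\qquad
|g_j'(x)g_k(x)-g_j'(y)g_k(y)|\leq L_2|x-y|.
\]
\end{assumption}

This is the assumption of \cite{BLZ,ZLZ}. The second inequality enters our proof
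only through Proposition \ref{prop:wp}. The first implies $|\tilde g_j|\leq L_1$.

Set $G(x)z=-\ii\sum_jz_jg_j(x)$. In the Marcus equation, a jump $\e z$ of $Z^\e$
moves $x\in\mathbb C$ to the value $\Phi^\e(z,x)$ at time one of the solution of
$\dot y=\e G(y)z$, $y(0)=x$. This flow preserves $|y|$, so
\[
\Phi^\e(z,x)=\exp\Big(-\ii\e\sum_jz_j\tilde g_j(|x|^2)\Big)x
=:x+\e G(x)z+H^\e(z,x).
\]
With $L=\sqrt m\,L_1$, we therefore have, for $f,f'\in L^2$,
\begin{equation}\label{eq:GH}
G(0)=0,\qquad \|G(f)-G(f')\|\leq L\|f-f'\|_2,\qquad
\|H^\e(z,f)\|_2\leq L^2\e^2|z|^2\|f\|_2,
\end{equation}
where $G(f)$ is normed as an operator from $\R^m$ to $L^2$. Denote the nonlinear
Duhamel term by
\[
F(u)(t)=-\ii\lambda\int_0^tS_{t-s}\big(|u(s)|^{2\sigma}u(s)\big)\dif s.
\]

\begin{proposition}[{\cite[Theorem 1.1]{BLZ}}]\label{prop:wp}
Under Assumption \ref{ass}, equation \eqref{eq:snls} has a unique global mild
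solution $u^\e$. It is adapted, has paths in $\cE$, and almost surely, for all
$t\leq T$, satisfies $\|u^\e(t)\|_2=\|u_0\|_2$ and
\begin{equation}\label{eq:mild}
\begin{split}
u^\e(t)={}&S_tu_0+F(u^\e)(t)
+\e^{-1}\int_0^t\!\!\int_BS_{t-s}H^\e(z,u^\e(s))\,\nu(\dif z)\dif s\\
&+\int_0^t\!\!\int_BS_{t-s}\big[\e G(u^\e(s-))z+H^\e(z,u^\e(s-))\big]
\tN(\dif s,\dif z).
\end{split}
\end{equation}
\end{proposition}

Let $\ell(x)=x\log x-x+1$, with $\ell(0)=1$, and let $W$ be the set of measurable
$\psi:[0,T]\times B\to[0,\infty)$ such that
\[
Q(\psi):=\int_0^T\!\!\int_B\ell(\psi(t,z))\,\nu(\dif z)\dif t<\infty.
\]
Young's inequality for $\ell$ states that
\begin{equation}\label{eq:young}
s(x-1)\leq\ell(x)+e^s-1-s\qquad(s\in\R,\ x\geq0),
\end{equation}
with equality when $x=e^s$. The choice $s=\pm a|z|$ gives
\begin{equation}\label{eq:young2}
a|z||x-1|\leq\ell(x)+e^a|z|^2\qquad(a>0,\ z\in B).
\end{equation}
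Let $\cA$ be the set of absolutely continuous $h:[0,T]\to\R^m$ with $h(0)=0$. By
\eqref{eq:young2}, each $\psi\in W$ defines an element of $\cA$,
\[
h_\psi(t)=\int_0^t\!\!\int_Bz\,(\psi(s,z)-1)\,\nu(\dif z)\dif s.
\]
The skeleton equation driven by $h\in\cA$ is
\begin{equation}\label{eq:skeleton}
Y(t)=S_tu_0+F(Y)(t)+\int_0^tS_{t-s}G(Y(s))\dot h(s)\,\dif s.
\end{equation}
It has a unique solution $Y_h$ by Proposition \ref{prop:skeleton}. The function
$Y^\psi:=Y_{h_\psi}$ is the skeleton of \cite{ZLZ}.

\begin{theorem}[Zhu, Liu and Zhai]\label{thm}
Under Assumption \ref{ass}, the family $\{u^\e\}$ satisfies the LDP on $\cE$ with
the good rate function
\[
I(Y)=\inf\{Q(\psi):\psi\in W,\ Y^\psi=Y\},\qquad\inf\emptyset=\infty.
\]
That is, $\{I\leq a\}$ is compact for every $a<\infty$, and for open
$\mathcal O\subset\cE$ and closed $\mathcal C\subset\cE$,
\[
\liminf_{\e\to0}\e\log P(u^\e\in\mathcal O)\geq-\inf_{\mathcal O}I,\qquad
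\limsup_{\e\to0}\e\log P(u^\e\in\mathcal C)\leq-\inf_{\mathcal C}I.
\]
\end{theorem}

We shall prove slightly more: the level sets are compact for $\|\cdot\|_E$, and
the bounds hold for all Borel subsets of $\cE$ that are open, respectively closed,
for this norm.

\section{Skeleton equation}\label{sec:skeleton}

We start from the Strichartz estimates.

\begin{proposition}[{\cite[Theorem 2.3.3]{Caz}}]\label{prop:str}
There is a constant $C_0$ such that
\[
\|S_\cdot f_0\|_E\leq C_0\|f_0\|_2,\qquad
\Big\|\int_0^\cdot S_{\cdot-s}f(s)\,\dif s\Big\|_E
\leq C_0\min\big\{\|f\|_{L^1(0,T;L^2)},\|f\|_{L^{p'}(0,T;L^{r'})}\big\}.
\]
When the right-hand sides are finite, the functions on the left belong to
$C([0,T];L^2)$.
\end{proposition}

We have $\big||x|^{2\sigma}x-|y|^{2\sigma}y\big|\leq C(|x|+|y|)^{2\sigma}|x-y|$.
Moreover $1/r'=(2\sigma+1)/r$ and $1/p'=(2\sigma+1)/p+\gamma$, where
$\gamma=1-d\sigma/2>0$. Proposition \ref{prop:str} and H\"older's inequality thus
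give, for every interval $A\subset[0,T]$,
\begin{equation}\label{eq:F}
\|F(1_Au)-F(1_AY)\|_E\leq
C_1|A|^\gamma\big(\|u\|_A+\|Y\|_A\big)^{2\sigma}\|u-Y\|_A.
\end{equation}
The next lemma is a form of the usual stability estimate for NLS.

\begin{lemma}\label{lem:stab}
For each $b>0$ there is a constant $K_b$ with the following property. If $t\leq T$,
$\|u\|_{(0,t)}+\|Y\|_{(0,t)}\leq b$ and $u-Y=F(u)-F(Y)+w$ on $[0,t]$, then
\[
\|u-Y-w\|_{E_t}\leq K_b\|w\|_{(0,t)}.
\]
\end{lemma}

\begin{proof}
Choose $n$ with $C_1(T/n)^\gamma b^{2\sigma}\leq\frac12$, and divide $[0,t]$ into
consecutive intervals $A_1,\dots,A_n$ of equal length. Put $a_k=\|u-Y\|_{A_k}$ and
$D_k=F(1_{A_k}u)-F(1_{A_k}Y)$. Then $u-Y-w=\sum_kD_k$ on $[0,t]$, the function
$D_k$ vanishes before $A_k$, and $\|D_k\|_E\leq a_k/2$ by \eqref{eq:F}. Hence
$a_k\leq\|w\|_{(0,t)}+\frac12\sum_{j\leq k}a_j$, and by induction
$a_k\leq2^k\|w\|_{(0,t)}$. Summing over $k$ proves the claim with $K_b=2^n$.
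\end{proof}

\begin{proposition}\label{prop:skeleton}
For every $h\in\cA$, equation \eqref{eq:skeleton} has a unique solution $Y_h$ in
$C([0,T];L^2)\cap L^p(0,T;L^r)$.
\end{proposition}

\begin{proof}
\textbf{Step 1 (Local existence).}
Let $b=2C_0\|u_0\|_2$. Choose $t_0\in(0,T]$ so that
\[
C_1t_0^\gamma(2b)^{2\sigma}+C_0L\int_A|\dot h(s)|\,\dif s\leq\tfrac12
\qquad\text{for every interval $A\subset[0,T]$ with }|A|\leq t_0.
\]
Consider the ball $\{\|Y\|_{E_{t_0}}\leq b\}$ of
$C([0,t_0];L^2)\cap L^p(0,t_0;L^r)$. By \eqref{eq:GH}, \eqref{eq:F} and Proposition
\ref{prop:str}, the right-hand side of \eqref{eq:skeleton} is $\frac12$-Lipschitz on
this ball and has norm at most $b/2$ at $Y=0$. So it maps the ball into itself and
has a fixed point $Y$.

\textbf{Step 2 (Global existence).}
In the spirit of \cite{Oz}, we read the conservation of mass from the integral
equation. Put $f=-\ii\lambda|Y|^{2\sigma}Y+G(Y)\dot h$, so that
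$\operatorname{Re}(f\overline Y)=0$ pointwise. Convolution with a standard mollifier
$\chi_k$ on $\R^d$ commutes with $S_t$, and $\chi_k*f\in L^1(0,t_0;L^2)$. Thus
$S_{-t}(\chi_k*Y(t))$ is absolutely continuous in $L^2$ with derivative
$S_{-t}(\chi_k*f(t))$, and
\[
\|\chi_k*Y(t)\|_2^2=\|\chi_k*u_0\|_2^2
+2\int_0^t\operatorname{Re}\int_{\R^d}(\chi_k*f)\,\overline{\chi_k*Y}\,\dif x\,\dif s.
\]
For almost every $s$, the inner integral tends to $\int f\overline Y\dif x$ as
$k\to\infty$. It is bounded by
$|\lambda|\|Y(s)\|_r^r+L|\dot h(s)|\|Y(s)\|_2^2$, which is integrable since $p>r$.
Hence $\|Y(t)\|_2=\|u_0\|_2$, and Step 1 can be repeated with the same $t_0$ until
time $T$ is reached.

\textbf{Step 3 (Uniqueness).}
For two solutions $Y,Y'$, Lemma \ref{lem:stab} and Proposition \ref{prop:str} give
$\|Y-Y'\|_{E_t}\leq C\int_0^t\|Y-Y'\|_{E_s}|\dot h(s)|\,\dif s$, with $C$ depending
on their norms. Gronwall's lemma yields $Y=Y'$.
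\end{proof}

\section{Proof of the main result: Theorem \ref{thm}}\label{sec:proof}

For $\theta,y\in\R^m$ define
\[
\Lambda(\theta)=\int_B\big(e^{\theta\cdot z}-1-\theta\cdot z\big)\nu(\dif z),\qquad
\Lambda^*(y)=\sup_{\theta\in\R^m}\{\theta\cdot y-\Lambda(\theta)\}.
\]
Put $J(h)=\int_0^T\Lambda^*(\dot h(t))\,\dif t$ for $h\in\cA$, and $J=\infty$ on the
rest of $D([0,T];\R^m)$. The process $Z^\e$ has the law of $\e Z(\cdot/\e)$, where
$Z$ is a L\'evy process with
$\mathbb Ee^{\theta\cdot Z(1)}=e^{\Lambda(\theta)}<\infty$ for all $\theta$. The
sample path form of Cram\'er's theorem therefore applies.

\begin{proposition}[{\cite[Theorem 1.2]{dA}; see also \cite{LS,Mo}}]\label{prop:levy}
Give $D([0,T];\R^m)$ the uniform norm. The sets $\cK_a=\{J\leq a\}$, $a<\infty$, are
compact. For every set $U$ in the $\sigma$-field generated by the coordinates,
\[
-\inf_{U^\circ}J\leq\liminf_{\e\to0}\e\log P(Z^\e\in U)
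\leq\limsup_{\e\to0}\e\log P(Z^\e\in U)\leq-\inf_{\overline U}J.
\]
\end{proposition}

We need two further facts. The first is the entropy form of $J$. Formulas of this
kind are known, see \cite{Le}, and we include a proof for completeness.

\begin{proposition}\label{prop:rate}
For every $h\in\cA$, we have $J(h)=\inf\{Q(\psi):\psi\in W,\ h_\psi=h\}$.
\end{proposition}

The second is the Freidlin--Wentzell inequality. Let $U(h,\rho)$ be the open ball in
$D([0,T];\R^m)$, for the uniform norm, with centre $h$ and radius $\rho$.

\begin{proposition}\label{prop:FW}
For every $h\in\cA$ and $\delta,a>0$ there is $\rho=\rho(h,\delta,a)>0$ such that
\[
P\big(Z^\e\in U(h,\rho),\ \|u^\e-Y_h\|_E\geq\delta\big)\leq e^{-a/\e}
\qquad\text{for all }0<\e\leq\rho.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
All topological notions in $\cE$ refer here to $\|\cdot\|_E$. By Proposition
\ref{prop:rate},
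\begin{equation}\label{eq:I}
I(Y)=\inf\{J(h):h\in\cA,\ Y_h=Y\}.
\end{equation}

\textbf{Step 1 (Level sets).}
We claim that $h\mapsto Y_h$ is continuous on $\cK_a$. Fix $h\in\cK_a$ and
$\delta>0$, and let $\rho=\rho(h,\delta,a+1)$. Given $h'\in\cK_a\cap U(h,\rho)$,
choose $0<\rho'\leq\rho(h',\delta,a+1)$ with $U(h',\rho')\subset U(h,\rho)$. Suppose
that $\|Y_h-Y_{h'}\|_E\geq2\delta$. Then $u^\e$ is always at distance at least
$\delta$ from $Y_h$ or from $Y_{h'}$, so Proposition \ref{prop:FW} gives
\[
P\big(Z^\e\in U(h',\rho')\big)\leq2e^{-(a+1)/\e}\qquad\text{for small }\e.
\]
As $J(h')\leq a$, this contradicts the lower bound of Proposition \ref{prop:levy},
and the claim follows. By \eqref{eq:I},
$\{I\leq a\}=\bigcap_{a'>a}\{Y_h:h\in\cK_{a'}\}$. This is an intersection of compact
sets, hence compact.

\textbf{Step 2 (Lower bound).}
Let $\mathcal O$ be open, and let $J(h)<\infty$ and $Y_h\in\mathcal O$. Choose
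$\delta>0$ such that $\mathcal O$ contains the ball of radius $\delta$ about $Y_h$.
With $a=J(h)+1$ and $\rho=\rho(h,\delta,a)$, we have for small $\e$
\[
P(u^\e\in\mathcal O)\geq P\big(Z^\e\in U(h,\rho)\big)-e^{-a/\e}.
\]
By Proposition \ref{prop:levy},
$\liminf_{\e\to0}\e\log P(u^\e\in\mathcal O)\geq-J(h)$. Now optimize over $h$ and use
\eqref{eq:I}.

\textbf{Step 3 (Upper bound).}
Let $\mathcal C$ be closed and nonempty. We may assume $\inf_{\mathcal C}I>0$; take
$0<a<\inf_{\mathcal C}I$. For $h\in\cK_a$ we have $Y_h\notin\mathcal C$, so the
distance $\delta_h$ from $Y_h$ to $\mathcal C$ is positive. Cover $\cK_a$ by finitely
many, say $n$, of the balls $U(h,\rho(h,\delta_h,a))$, and call their union $U$. For
small $\e$,
\[
P(u^\e\in\mathcal C)\leq P(Z^\e\notin U)+ne^{-a/\e}.
\]
Since $J>a$ on the closed set $U^c$, Proposition \ref{prop:levy} gives
$\limsup_{\e\to0}\e\log P(u^\e\in\mathcal C)\leq-a$. Let $a$ increase to
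$\inf_{\mathcal C}I$.
\end{proof}

\section{Proof of Proposition \ref{prop:rate}}\label{sec:rate}

Let $\psi\in W$. Take $s=\theta\cdot z$ and $x=\psi(t,z)$ in \eqref{eq:young},
integrate in $z$, and maximize over $\theta$. This gives
$\Lambda^*(\dot h_\psi(t))\leq\int_B\ell(\psi(t,z))\nu(\dif z)$ for almost every $t$.
Hence $J(h_\psi)\leq Q(\psi)$.

Conversely, let $J(h)<\infty$. The supremum defining $\Lambda^*$ need not be
attained, so we penalize it. Let $\theta_n(t)$ be the unique maximizer of
$\theta\cdot\dot h(t)-\Lambda(\theta)-|\theta|^2/(2n)$. It solves
$\nabla\Lambda(\theta_n)+\theta_n/n=\dot h$. As $\nabla\Lambda$ is monotone,
$\theta_n$ is a Lipschitz function of $\dot h$, and so is measurable. Put
$\psi_n(t,z)=e^{\theta_n(t)\cdot z}$. Then
\[
\int_Bz(\psi_n-1)\,\dif\nu=\nabla\Lambda(\theta_n)=\dot h-\frac{\theta_n}n,\qquad
\int_B\ell(\psi_n)\,\dif\nu=\theta_n\cdot\nabla\Lambda(\theta_n)-\Lambda(\theta_n)
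\leq\Lambda^*(\dot h)-\frac{|\theta_n|^2}n,
\]
where we used the case of equality in \eqref{eq:young}. Integration in $t$ yields
\[
Q(\psi_n)+n\int_0^T|\dot h-\dot h_{\psi_n}|^2\,\dif t\leq J(h).
\]
In particular $h_{\psi_n}\to h$ uniformly.

Consider the finite measure $\mu=|z|^2\nu(\dif z)\dif t$ and the functions
$f_n=(\psi_n-1)/|z|$. By \eqref{eq:young2},
$\int_A|f_n|\,\dif\mu\leq(J(h)+e^a\mu(A))/a$ for all Borel sets $A$ and all $a>0$.
So $\{f_n\}$ is uniformly integrable. By the Dunford--Pettis and Mazur theorems,
there are convex combinations of $\{f_k:k\geq n\}$ that converge, as $n\to\infty$, in
$L^1(\mu)$ and almost everywhere to some $f$. Put $\psi=1+|z|f$, which is nonnegative
after a change on a null set. Convergence in $L^1(\mu)$ gives $h_\psi=h$. Convexity
of $\ell$ and Fatou's lemma give $Q(\psi)\leq J(h)$. \qed

\section{Proof of Proposition \ref{prop:FW}}\label{sec:FW}

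We work in the real Banach space
\[
X=L^2\times L^p(0,T;L^r),\qquad\|(f,u)\|_X^p=\|f\|_2^p+\|u\|_{(0,T)}^p,
\]
which is separable and of martingale type $2$. The function $\Theta(x)=\|x\|_X^p$ is
of class $C^2$, and
\begin{equation}\label{eq:smooth}
\|\Theta'(x)\|\leq C\|x\|_X^{p-1},\qquad\|\Theta''(x)\|\leq C\|x\|_X^{p-2}.
\end{equation}
Indeed, let $q\in\{2,r\}$ and $k\in\{1,2\}$. Differentiation under the integral and
H\"older's inequality show that $\|f\|_q^q$ is $C^2$ on $L^q$, with $k$th derivative
$O(\|f\|_q^{q-k})$. By the chain rule, $\|f\|_q^p$ is $C^2$ with $k$th derivative
$O(\|f\|_q^{p-k})$; this includes the origin because $p>2$. Integrating in time and
using H\"older's inequality again gives \eqref{eq:smooth}.

We use the following standard facts about such spaces
\cite[Section 2 and Appendix B]{ZBL}. Let $\Xi$ be predictable and $X$-valued, with
$\|\Xi(s,z)\|_X/|z|$ bounded. Then $\bM_t=\int_0^t\int_B\Xi\,\dif\tN$ is a c\`adl\`ag
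martingale, and
\begin{equation}\label{eq:doob}
\mathbb E\sup_{t\leq T}\|\bM_t\|_X^2\leq
C\e^{-1}\,\mathbb E\int_0^T\!\!\int_B\|\Xi\|_X^2\,\nu(\dif z)\dif s.
\end{equation}
If $\Psi\in C^2(X)$ and $\Psi''$ is bounded on bounded sets, then by It\^o's formula
\begin{equation}\label{eq:ito}
\Psi(\bM_t)-\e^{-1}\int_0^t\!\!\int_B
\big[\Psi(\bM_{s-}+\Xi)-\Psi(\bM_{s-})-\Psi'(\bM_{s-})\Xi\big]\nu(\dif z)\dif s
\end{equation}
is a local martingale.

\begin{lemma}\label{lem:mart}
Let $0<\e\leq\frac12$ and $K,\eta>0$. Let $\xi$ be predictable and $L^2$-valued, with
$\|\xi(s,z)\|_2/|z|$ bounded, and put
\[
M(t)=S_t\int_0^t\!\!\int_BS_{-s}\xi(s,z)\,\tN(\dif s,\dif z).
\]
Suppose that almost surely, for all $s\in(0,T]$ and $z\in B$,
\begin{equation}\label{eq:self}
\|\xi(s,z)\|_2\leq K\e|z|\big(\eta+\|M(s-)\|_2+\|M\|_{(0,s)}\big).
\end{equation}
Then there is a constant $C_K$, independent of $\e$, $\eta$ and $\xi$, such that
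\[
P\big(\eta+\|M\|_E\geq\delta\big)\leq(C_K\eta/\delta)^{1/\e}
\qquad\text{for all }\delta>0.
\]
\end{lemma}

\begin{proof}
Define $\bM$ as above, with
\[
\Xi(s,z)=\big(S_{-s}\xi(s,z),\ 1_{[s,T]}(\cdot)S_{\cdot-s}\xi(s,z)\big).
\]
Proposition \ref{prop:str} gives $\|\Xi\|_X\leq C_0\|\xi\|_2$. The first component of
$\bM_t$ is $S_{-t}M(t)$, and the second agrees with $M$ on $(0,t)$. The latter is
clear if $\xi$ is replaced by $1_{\{|z|>1/k\}}\xi$, since the integrals are then
pathwise. It passes to the limit because, by \eqref{eq:doob}, a subsequence of the
truncated martingales converges to $\bM$ uniformly in $t$, almost surely. So, with
$\phi(x)=(\eta^p+\|x\|_X^p)^{1/p}$,
\begin{equation}\label{eq:compare}
\max\big\{\eta,\|M(t)\|_2,\|M\|_{(0,t)}\big\}\leq\phi(\bM_t)\qquad(t\leq T).
\end{equation}
Taking left limits and using \eqref{eq:self}, we obtain
$\|\Xi(s,z)\|_X\leq c\e|z|\phi(\bM_{s-})$ with $c=3C_0K$.

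Let $\Psi=\phi^{1/\e}=(\eta^p+\Theta)^{1/(p\e)}$. By \eqref{eq:smooth} and the chain
rule, $\|\Psi''\|\leq C\e^{-2}\phi^{1/\e-2}$. If $\|y\|_X\leq c\e|z|\phi(x)$ with
$z\in B$, then $\phi\leq(1+c\e)\phi(x)$ on the segment from $x$ to $x+y$, because
$\phi$ is $1$-Lipschitz. Since $1/\e\geq2$ and $(1+c\e)^{1/\e}\leq e^c$, Taylor's
formula gives
\[
\Psi(x+y)-\Psi(x)-\Psi'(x)y\leq Ce^c\e^{-2}\phi(x)^{1/\e-2}\|y\|_X^2
\leq Cc^2e^c|z|^2\Psi(x).
\]
Put $\kappa=Cc^2e^c\int_B|z|^2\nu(\dif z)$. By \eqref{eq:ito}, the process
$e^{-\kappa t/\e}\Psi(\bM_t)$ is a nonnegative local supermartingale, hence a
supermartingale. It starts at $\eta^{1/\e}$. By \eqref{eq:compare} and the maximal
inequality for nonnegative supermartingales,
\[
P\big(\eta+\|M\|_E\geq\delta\big)\leq P\Big(\sup_{t\leq T}\phi(\bM_t)\geq\delta/3\Big)
\leq\big(3e^{\kappa T}\eta/\delta\big)^{1/\e}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:FW}]
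We may assume $\delta\leq1$. Write $u=u^\e$, $Y=Y_h$, $v=u-Y$ and $\zeta=Z^\e-h$. Let
$\eta\in(0,\frac12]$, to be chosen at the end. In this proof the constants $C$ and
$K$ may depend on $h$, but not on $\eta$, $\e$, $\delta$ or the integer $n$ below.

\textbf{Step 1 (Decomposition).}
The map $s\mapsto S_{-s}G(Y(s))$ is uniformly continuous. So there is $n$ such that,
with $t_k=kT/n$, the function
\[
\Gamma(s)=S_{s-t_k}G(Y(t_k)),\qquad s\in(t_k,t_{k+1}],\quad0\leq k<n,
\]
satisfies $\|\Gamma(s)-G(Y(s))\|\leq\eta$ on $(0,T]$. Put $\rho=\eta/n$, let
$\e\leq\rho$, and define the stopping time
\[
\tau=T\wedge\inf\big\{t:|\zeta(t)|>\rho\ \text{ or }\ \|v\|_{(0,t)}>1\big\}.
\]
Then $\|v\|_{(0,\tau)}\leq1$. Also $|\zeta|\leq2\rho$ on $[0,\tau]$, since the jumps
of $\zeta$ have size at most $\e$. Let $M$ be the process of Lemma \ref{lem:mart}
with integrand
\[
\xi(s,z)=1_{\{s\leq\tau\}}\Big(\e\big[G(u(s-))-\Gamma(s)\big]z+H^\e(z,u(s-))\Big).
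\]
By \eqref{eq:GH}, conservation of mass and $\e\leq\eta$,
\begin{equation}\label{eq:xi}
\|\xi(s,z)\|_2\leq C\e|z|\big(\eta+\|v(s-)\|_2\big)1_{\{s\leq\tau\}}.
\end{equation}
In particular $\|\xi(s,z)\|_2/|z|$ is bounded. Subtracting \eqref{eq:skeleton} from
\eqref{eq:mild}, we find
\begin{equation}\label{eq:v}
v=F(u)-F(Y)+M+R_1+R_2\qquad\text{on }[0,\tau],
\end{equation}
where
\begin{align*}
R_1(t)&=\int_0^tS_{t-s}\Gamma(s)\,\dif\zeta(s)
=\sum_{k=0}^{n-1}S_{t-t_k}G(Y(t_k))
\big[\zeta(t\wedge t_{k+1})-\zeta(t\wedge t_k)\big],\\
R_2(t)&=\int_0^tS_{t-s}\Big(\big[\Gamma(s)-G(Y(s))\big]\dot h(s)
+\e^{-1}\int_BH^\e(z,u(s))\,\nu(\dif z)\Big)\dif s.
\end{align*}

\textbf{Step 2 (Pathwise estimates).}
For $t\leq\tau$ we have $|R_1(t)|\leq4\rho\sum_{k,j}|S_{t-t_k}g_j(Y(t_k))|$ pointwise
on $\R^d$. Hence Proposition \ref{prop:str} and \eqref{eq:GH} give
\[
\|R_1\|_{E_\tau}\leq Cn\rho=C\eta,\qquad\|R_2\|_E\leq C(\eta+\e)\leq C\eta.
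\]
Apply Lemma \ref{lem:stab} to \eqref{eq:v}, with $w=M+R_1+R_2$ and $b=2\|Y\|_E+1$.
This yields
\begin{equation}\label{eq:key}
\|v-M\|_{E_t}\leq C\big(\eta+\|M\|_{(0,t)}\big)\qquad\text{for all }t\leq\tau.
\end{equation}

\textbf{Step 3 (Conclusion).}
By \eqref{eq:key}, $\|v(s-)\|_2\leq\|M(s-)\|_2+C(\eta+\|M\|_{(0,s)})$ for
$0<s\leq\tau$. Inserting this in \eqref{eq:xi} shows that \eqref{eq:self} holds with
some constant $K$.

Suppose that $Z^\e\in U(h,\rho)$ and $\|v\|_E\geq\delta$. Then $\tau=T$ or
$\|v\|_{(0,\tau)}=1$, and in both cases $\|v\|_{E_\tau}\geq\delta$. By \eqref{eq:key},
it follows that $\eta+\|M\|_E\geq\delta/C$. Lemma \ref{lem:mart} therefore gives
\[
P\big(Z^\e\in U(h,\rho),\ \|u^\e-Y_h\|_E\geq\delta\big)\leq(C\eta/\delta)^{1/\e}
\qquad(0<\e\leq\rho).
\]
Since $C$ does not depend on $\eta$, we can choose $\eta$ with
$C\eta/\delta\leq e^{-a}$. This proves Proposition \ref{prop:FW}, and with it
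Theorem \ref{thm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Az} R. Azencott, Grandes d\'eviations et applications, in: \'Ecole d'\'Et\'e
de Probabilit\'es de Saint-Flour VIII--1978, Lecture Notes in Math. 774, Springer,
1980, 1--176.

\bibitem{BLZ} Z. Brze\'zniak, W. Liu and J. Zhu, The stochastic Strichartz estimates
and stochastic nonlinear Schr\"odinger equations driven by L\'evy noise,
\emph{J. Funct. Anal.} 281 (2021), 109021.

\bibitem{BM} Z. Brze\'zniak and A. Millet, On the stochastic Strichartz estimates and
the stochastic nonlinear Schr\"odinger equation on a compact Riemannian manifold,
\emph{Potential Anal.} 41 (2014), 269--315.

\bibitem{BDM} A. Budhiraja, P. Dupuis and V. Maroulas, Variational representations for
continuous time processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011),
725--747.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture
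Notes in Math. 10, Amer. Math. Soc., 2003.

\bibitem{dA} A. de Acosta, Large deviations for vector-valued L\'evy processes,
\emph{Stochastic Process. Appl.} 51 (1994), 75--115.

\bibitem{dBD} A. de Bouard and A. Debussche, A stochastic nonlinear Schr\"odinger
equation with multiplicative noise, \emph{Comm. Math. Phys.} 205 (1999), 161--181.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd ed., Springer, 1998.

\bibitem{G1} E. Gautier, Large deviations and support results for nonlinear
Schr\"odinger equations with additive noise and applications, \emph{ESAIM Probab.
Stat.} 9 (2005), 74--97.

\bibitem{G2} E. Gautier, Uniform large deviations for the nonlinear Schr\"odinger
equation with multiplicative noise, \emph{Stochastic Process. Appl.} 115 (2005),
1904--1927.

\bibitem{Le} C. L\'eonard, Large deviations for Poisson random measures and processes
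with independent increments, \emph{Stochastic Process. Appl.} 85 (2000), 93--121.

\bibitem{LS} J. Lynch and J. Sethuraman, Large deviations for processes with
independent increments, \emph{Ann. Probab.} 15 (1987), 610--627.

\bibitem{Mo} A. A. Mogulskii, Large deviations for processes with independent
increments, \emph{Ann. Probab.} 21 (1993), 202--215.

\bibitem{Oz} T. Ozawa, Remarks on proofs of conservation laws for nonlinear
Schr\"odinger equations, \emph{Calc. Var. Partial Differential Equations} 25 (2006),
403--408.

\bibitem{Pr} P. Priouret, Remarques sur les petites perturbations de syst\`emes
dynamiques, in: S\'eminaire de Probabilit\'es XVI, Lecture Notes in Math. 920,
Springer, 1982, 184--200.

\bibitem{RMM} S. Roy, D. Mukherjee and M. T. Mohan, Large deviation principle for a
stochastic nonlinear damped Schr\"odinger equation, arXiv:2510.06110.

\bibitem{SZ} A. \'Swiech and J. Zabczyk, Large deviations for stochastic PDE with
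L\'evy noise, \emph{J. Funct. Anal.} 260 (2011), 674--723.

\bibitem{Zh} D. Zhang, Strichartz and local smoothing estimates for stochastic
dispersive equations with linear multiplicative noise, arXiv:1709.03812.

\bibitem{ZBL} J. Zhu, Z. Brze\'zniak and W. Liu, Maximal inequalities and exponential
estimates for stochastic convolutions driven by L\'evy-type processes in Banach spaces
with application to stochastic quasi-geostrophic equations, \emph{SIAM J. Math. Anal.}
51 (2019), 2121--2167.

\bibitem{ZLZ} J. Zhu, W. Liu and J. Zhai, Large deviation principles for stochastic
nonlinear Schr\"odinger equations driven by L\'evy noise, arXiv:2305.05234.

\end{thebibliography}

\end{document}
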